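\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dg}{\,\mathrm{d}\gamma}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
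\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximal regularity for the fluid-rigid body problem]{A Short Proof of $L^p$-$L^q$ Maximal Regularity for the Linearized Incompressible Fluid-Rigid Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maity and Tucsnak proved maximal $L^p$-$L^q$ regularity, for all $1<p,q<\infty$, for the linearized equations of a rigid body in a bounded container of viscous incompressible fluid. We give a short proof. Rigid velocities form a six-dimensional space. For $q\geqslant 2$, Hilbert space theory therefore already controls the acceleration of the body, and what remains is an ordinary Stokes problem. The case $q<2$ follows by duality. The constants do not depend on the time interval, which gives exponential stability. We also recover the global existence theorem for the nonlinear problem with small data.
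\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The purpose of this note is to give a simpler proof of the main theorem of Maity and Tucsnak \cite[Theorem 1.3]{MT}, which states that the linearized fluid-rigid body operator in a bounded domain has maximal $L^p$-$L^q$ regularity. We derive it directly from the same property of two classical objects: the Stokes operator with no-slip conditions, and self-adjoint operators in Hilbert spaces. We then deduce the exponential stability and global existence theorems of \cite{MT}.

We begin with the model. Let $\Omega\subset\R^3$ be a smooth bounded domain. Initially the body fills a smooth domain $S\subset\Omega$, with centre of mass at the origin and $\dist(S,\partial\Omega)\geqslant\alpha>0$, and the fluid fills the domain $F=\Omega\setminus\overline S$. At time $t$ they fill $\Omega_S(t)=a(t)+Q(t)S$ and $\Omega_F(t)=\Omega\setminus\overline{\Omega_S(t)}$, where $Q(t)\in SO(3)$. The body has mass $m>0$ and inertia tensor $J(t)=Q(t)J_0Q(t)^\top$, with $J_0$ symmetric and positive definite. For a viscosity $\nu>0$, put
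\[
\varepsilon(u)=\tfrac12(\nabla u+\nabla u^\top),\qquad \sigma(u,\pi)=2\nu\varepsilon(u)-\pi I,
\]
and let $n$ be the unit normal pointing out of the fluid. The equations of motion are
\begin{equation}\label{eq:NL}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\pi=0,\quad \dv u=0\quad\text{in }\Omega_F(t),\\
&u=0\ \text{ on }\partial\Omega,\qquad u=a'+\omega\times(x-a)\ \text{ on }\partial\Omega_S(t),\\
&ma''=-\int_{\partial\Omega_S(t)}\sigma(u,\pi)n\dg,\qquad Q'y=\omega\times Qy\quad(y\in\R^3),\\
&J\omega'=(J\omega)\times\omega-\int_{\partial\Omega_S(t)}(x-a)\times\sigma(u,\pi)n\dg,\\
&u(0)=u_0,\quad a(0)=0,\quad Q(0)=I,\quad a'(0)=\ell_0,\quad\omega(0)=\omega_0.
\end{aligned}
\end{equation}
Their linearization at rest, with source terms, is
\begin{equation}\label{eq:L}
\begin{aligned}
&\partial_tu-\nu\Delta u+\nabla\pi=f,\quad\dv u=0\quad\text{in }F,\\
&u=0\ \text{ on }\partial\Omega,\qquad u=\ell+\omega\times y\ \text{ on }\partial S,\\
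&m\ell'=-\int_{\partial S}\sigma(u,\pi)n\dg+g_1,\qquad
J_0\omega'=-\int_{\partial S}y\times\sigma(u,\pi)n\dg+g_2.
\end{aligned}
\end{equation}

As in \cite{TT,Tak}, the velocities of the fluid and of the body are regarded as one field on $\Omega$. For $1<q<\infty$, let $\bL^q$ be the space of $v\in L^q(\Omega)^3$ which have the form $\ell_v+\omega_v\times y$ in $S$, and write $\xi_v=(\ell_v,\omega_v)\in\R^6$. Thus $\bL^q\cong L^q(F)^3\times\R^6$. With $q'$ the conjugate exponent, its dual is $\bL^{q'}$ for the kinetic energy pairing
\[
\langle v,\varphi\rangle=\int_Fv\cdot\varphi+m\,\ell_v\cdot\ell_\varphi+J_0\omega_v\cdot\omega_\varphi .
\]
We set
\begin{align*}
\bH^q&=\{v\in\bL^q\mid \dv v=0\text{ in }\Omega,\ v\cdot n=0\text{ on }\partial\Omega\},\\
\bD^q&=\{v\in\bH^q\cap W^{1,q}_0(\Omega)^3\mid v|_F\in W^{2,q}(F)^3\},
\end{align*}
and give $\bD^q$ the norm $\|v\|_{W^{2,q}(F)}+|\xi_v|$. For $v\in\bD^q$ and $\pi\in W^{1,q}(F)$, define $\cA v,G\pi\in\bL^q$ by
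\begin{alignat*}{3}
\cA v|_F&=-\nu\Delta v,\quad& m\,\ell_{\cA v}&=2\nu\int_{\partial S}\varepsilon(v)n\dg,\quad& J_0\omega_{\cA v}&=2\nu\int_{\partial S}y\times\varepsilon(v)n\dg,\\
G\pi|_F&=\nabla\pi,& m\,\ell_{G\pi}&=-\int_{\partial S}\pi n\dg,& J_0\omega_{G\pi}&=-\int_{\partial S}y\times\pi n\dg.
\end{alignat*}
Let $v$ be $u$ extended to $S$ by $\ell+\omega\times y$, and extend $f$ by $m^{-1}g_1+(J_0^{-1}g_2)\times y$. Then \eqref{eq:L} reads
\begin{equation}\label{eq:L2}
v'+\cA v+G\pi=f,\qquad v(t)\in\bD^q .
\end{equation}
The pressure is removed by the projection $\bP$ of $\bL^q$ onto $\bH^q$ along the range of $G$ (see Lemma \ref{lem:P}). The fluid-structure operator in $\bH^q$ is
\[
\bA=-\bP\cA,\qquad\mathcal D(\bA)=\bD^q .
\]
This is the operator whose resolvent is studied in \cite[Section 3]{MT}; the minus sign, which is not printed in the definition there, is dictated by \eqref{eq:L}.

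For $q=2$, this operator was analysed by Takahashi and Tucsnak \cite{TT} and by Takahashi \cite{Tak}. For $\Omega=\R^3$, Wang and Xin \cite{WX} obtained an analytic semigroup on $\bH^{6/5}\cap\bH^q$, $q\geqslant2$, and Geissert, G\"otze and Hieber \cite{GGH} proved maximal regularity of \eqref{eq:L} on finite intervals by a fixed point argument. Bounded domains were treated, for all $q$, in \cite{MT}.

It is convenient to use the following strong form of maximal regularity.

\begin{definition}\label{def:MR}
Let $1<p<\infty$. A closed, densely defined operator $A$ in a Banach space $\cY$ has \emph{uniform maximal $L^p$-regularity} if, for all $0<T<\infty$ and $f\in L^p(0,T;\cY)$, the problem $z'=Az+f$, $z(0)=0$ has exactly one solution in $W^{1,p}(0,T;\cY)\cap L^p(0,T;\mathcal D(A))$, and
\[
\|z\|_{W^{1,p}(0,T;\cY)}+\|Az\|_{L^p(0,T;\cY)}\leqslant C\|f\|_{L^p(0,T;\cY)}
\]
with $C$ independent of $f$ and $T$.
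\end{definition}

By uniqueness and monotone convergence, the same then holds for $T=\infty$. The main result, which contains \cite[Theorems 1.3 and 4.1]{MT}, is as follows.

\begin{theorem}\label{th:main}
Let $1<p,q<\infty$. Then $\bA$ has uniform maximal $L^p$-regularity in $\bH^q$. In particular, it generates an analytic and exponentially stable semigroup on $\bH^q$.
\end{theorem}

The proof in \cite{MT} represents the pressure through Neumann problems with data of negative order, inverts an added mass matrix, and so replaces $\bA$ by a block operator matrix. A perturbation theorem makes this matrix $\mathcal R$-sectorial up to a shift, the theorem of Weis \cite{Weis} gives maximal regularity, and a Fredholm argument removes the shift. The later proofs known to us, for this operator and its variants, keep the block matrix and the perturbation argument \cite{AGMN,BHR,BR}. In \cite{BR} a further decoupling leads to a bounded $H^\infty$-calculus.

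Our proof uses the same information on the Stokes operator as \cite{MT}, and none of these steps. The difficulty in \eqref{eq:L} is to bound $(\ell',\omega')$ in $L^p(0,T)$. But this vector is just the restriction of $v'$ to $S$, and any norm of that restriction controls it. If $q\geqslant2$, the source lies in $L^p(0,T;\bH^2)$, so self-adjointness gives the bound. The fluid then solves a Stokes problem with known boundary values. If $q<2$, we test the equation against solutions of the backward problem in $\bH^{q'}$.

The ingredients have precedents. To our knowledge, the use of the $L^2$ theory to control the rigid velocity when $q\geqslant 2$ goes back to the resolvent estimates of Wang and Xin \cite{WX}, and we regard this as the closest earlier idea. The cut-off lifting of rigid fields is standard \cite{Tak,CT}. Duality between $\bH^q$ and $\bH^{q'}$ is used for exterior problems in \cite{EMT,His,Jin}. Our contribution is to observe that, in a bounded domain and applied to the evolution equation itself, these devices prove the whole theorem.

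We turn to the nonlinear problem. Let $\eta_0>0$ be the smallest eigenvalue of $-\bA$ in $\bH^2$. By Theorem \ref{th:stab}, no larger decay rate is possible in any $\bH^q$. Write $B^{2-2/p}_{q,p}=(L^q,W^{2,q})_{1-1/p,p}$, and let $W^{1,q}_m$ consist of the functions in $W^{1,q}$ with mean zero. Pressures are normalized to have mean zero. We denote by $\|(u,\pi,a,\omega)\|_\eta$ the $L^p(0,\infty)$ norm of
\[
e^{\eta t}\Big(\|u\|_{W^{2,q}(\Omega_F(t))}+\|\partial_tu\|_{L^q(\Omega_F(t))}+\|\pi\|_{W^{1,q}(\Omega_F(t))}+|a'|+|a''|+|\omega|+|\omega'|\Big).
\]
A triple $(u_0,\ell_0,\omega_0)\in B^{2-2/p}_{q,p}(F)^3\times\R^3\times\R^3$ is called \emph{compatible} if $\dv u_0=0$ in $F$ and
\[
u_0=0\ \text{ on }\partial\Omega,\qquad u_0=\ell_0+\omega_0\times y\ \text{ on }\partial S.
\]
These equalities are imposed on the full traces if $\frac1p+\frac1{2q}<1$, and on the normal components if $\frac1p+\frac1{2q}>1$. The next statement is \cite[Theorem 1.4]{MT}.

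\begin{theorem}\label{th:global}
Let $1<p,q<\infty$ with $\frac1p+\frac1{2q}\neq1$ and $\frac1p+\frac3{2q}\leqslant\frac32$, and let $0<\eta<\eta_0$. There are $\delta_0,C>0$ with the following property. If $0<\delta<\delta_0$ and $(u_0,\ell_0,\omega_0)$ is compatible, with
\[
\|u_0\|_{B^{2-2/p}_{q,p}(F)}+|\ell_0|+|\omega_0|\leqslant\delta,
\]
then \eqref{eq:NL} has exactly one strong solution on $(0,\infty)$ such that $\|(u,\pi,a,\omega)\|_\eta\leqslant C\delta$. For all $t\geqslant0$ it satisfies $\dist(\Omega_S(t),\partial\Omega)\geqslant\alpha/2$, $|a(t)|\leqslant C\delta$ and
\begin{equation}\label{eq:decay}
\|u(t)\|_{B^{2-2/p}_{q,p}(\Omega_F(t))}+|a'(t)|+|\omega(t)|\leqslant C\delta e^{-\eta t}.
\end{equation}
\end{theorem}

\begin{remark}
Maximal regularity on the half-line implies $\mathcal R$-sectoriality of angle less than $\pi/2$ \cite[Theorem 4.2]{Weis}. So Theorem \ref{th:main} also yields \cite[Theorem 3.1]{MT}, with no shift.
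\end{remark}

The paper is organized as follows. Section \ref{sec:back} lists the classical results that we quote, none of which involves a rigid body. Theorem \ref{th:main} is proved in Section \ref{sec:MR}. The remaining sections are applications. Section \ref{sec:stab} identifies the decay rate, Section \ref{sec:lin} adds initial data and exponential weights, and Section \ref{sec:NL} proves Theorem \ref{th:global}.

\section{Some background on maximal regularity}\label{sec:back}

Throughout, $1<p,q<\infty$. Spaces are real, and are complexified when we speak of spectra or analyticity. Let $L^q_\sigma$ be the space of divergence free fields in $L^q(F)^3$ with zero normal trace on $\partial F$. The space $C^\infty_{c,\sigma}(F)$ of divergence free test fields is dense in it. Put
\[
D^q_0=W^{2,q}(F)^3\cap W^{1,q}_0(F)^3\cap L^q_\sigma .
\]

\begin{proposition}\label{prop:stokes}\leavevmode
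\begin{itemize}
\item[(a)] {\rm(\cite{FM})} $L^q(F)^3=L^q_\sigma\oplus\nabla W^{1,q}(F)$. The corresponding projection $\cP$ onto $L^q_\sigma$ is bounded and does not depend on $q$. Moreover $\int_F\cP f\cdot g=\int_Ff\cdot\cP g$ for $f\in L^q(F)^3$ and $g\in L^{q'}(F)^3$.
\item[(b)] {\rm(\cite{Cat})} The Stokes operator $A_0=\nu\cP\Delta$ is an isomorphism from $D^q_0$ onto $L^q_\sigma$.
\item[(c)] {\rm(\cite[Theorem 2.8]{GS}, together with (b))} $A_0$ has uniform maximal $L^p$-regularity in $L^q_\sigma$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:abs}\leavevmode
\begin{itemize}
\item[(a)] {\rm(\cite{dS}, see also \cite{Dore})} A self-adjoint operator $A$ in a Hilbert space, with $A\leqslant-c$ for some $c>0$, has uniform maximal $L^p$-regularity for every $p\in(1,\infty)$.
\item[(b)] {\rm(\cite[Section 2]{Dore})} An operator with uniform maximal $L^p$-regularity generates an analytic and exponentially stable semigroup.
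\end{itemize}
\end{proposition}

The last proposition concerns the space
\[
W^{2,1}_{q,p}=W^{1,p}(0,\infty;L^q(F))\cap L^p(0,\infty;W^{2,q}(F)).
\]
It is not needed for Theorem \ref{th:main}.

\begin{proposition}\label{prop:emb}\leavevmode
\begin{itemize}
\item[(a)] $W^{2,1}_{q,p}$ embeds continuously in $C_b([0,\infty);B^{2-2/p}_{q,p}(F))$.
\item[(b)] The image of $W^{1,p}(0,\infty;L^q_\sigma)\cap L^p(0,\infty;D^q_0)$ under $w\mapsto w(0)$ is $B^{2-2/p}_{q,p}(F)^3\cap L^q_\sigma$ if $\frac1p+\frac1{2q}>1$. It is the subspace of those fields which vanish on $\partial F$ if $\frac1p+\frac1{2q}<1$.
\item[(c)] If $\frac1p+\frac3{2q}\leqslant\frac32$, then $W^{2,1}_{q,p}$ embeds continuously in
\[
L^{3p}(0,\infty;L^{3q}(F))\cap L^{3p/2}(0,\infty;W^{1,3q/2}(F)).
\]
\end{itemize}
\end{proposition}

Parts (a) and (b) are the trace method of real interpolation \cite[Section 3.4]{PS}, combined for (b) with \cite[Theorem 3.4]{Am}. Part (c) is the parabolic Sobolev embedding, see for instance \cite[Proposition 4.3]{GGH}. It passes from $(0,1)$ to $(0,\infty)$ by summation over unit intervals.

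\section{Maximal regularity of the operator $\bA$}\label{sec:MR}

In this section we prove Theorem \ref{th:main}. The first subsection checks that $\bA$ is well defined and closed, and that it is self-adjoint for $q=2$. These facts are known (see \cite{Tak,WX,His}), and we include their proofs to keep the paper self-contained. The argument itself is in the second subsection.

\subsection{Splitting off the rigid velocity}

Fields on $F$ are extended by zero to $S$, and for $f\in\bL^q$ we write $\cP f$ for $\cP(f|_F)$. Fix $\chi\in C^\infty_c(\Omega)$ equal to $1$ near $\overline S$. For $\xi=(\ell,\omega)\in\R^6$ and $v\in\bL^q$, put
\[
E\xi=\tfrac12\curl\big(\chi(y)\,(\ell\times y-|y|^2\omega)\big),\qquad Kv=E\xi_v .
\]
The field $E\xi$ is smooth, divergence free, compactly supported in $\Omega$, and equal to $\ell+\omega\times y$ near $\overline S$. Since all norms on $\R^6$ are equivalent,
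\begin{equation}\label{eq:K}
\|Kv\|_{C^2(\overline\Omega)}\leqslant C|\xi_v|\leqslant C\|v\|_{L^1(S)} .
\end{equation}
The field $v-Kv$ vanishes in $S$. Hence
\begin{equation}\label{eq:split}
\bH^q=L^q_\sigma\oplus E\R^6,\qquad\bD^q=D^q_0\oplus E\R^6 .
\end{equation}
In particular $C^\infty_{c,\sigma}(F)\oplus E\R^6$, which lies in every $\bD^r$, is dense in every $\bH^q$.

\begin{lemma}\label{lem:P}
We have $\bL^q=\bH^q\oplus G\,W^{1,q}(F)$. The projection $\bP$ onto $\bH^q$ is bounded, independent of $q$ and symmetric for $\langle\cdot,\cdot\rangle$, and $\cP\bP=\cP$.
\end{lemma}

\begin{proof}
The six-dimensional space $Z=(I-\cP)E\R^6$ lies in every $\bH^r$. It is annihilated by $\cP$, hence orthogonal to $L^q_\sigma$, and $\bH^q=L^q_\sigma\oplus Z$ by \eqref{eq:split}. If $(e_j)$ is an orthonormal basis of $Z$ for $\langle\cdot,\cdot\rangle$, then
\[
\bP f=\cP f+\sum_{j=1}^6\langle f,e_j\rangle e_j
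\]
is a projection onto $\bH^q$ with the four stated properties. Its kernel consists of those $f$ for which $f|_F=\nabla\pi$, with $\pi\in W^{1,q}(F)$, and
\[
0=\langle f,E(\ell,\omega)\rangle=\int_{\partial S}\pi n\cdot(\ell+\omega\times y)\dg+m\,\ell_f\cdot\ell+J_0\omega_f\cdot\omega
\]
for all $\ell,\omega$. This says that $f=G\pi$.
\end{proof}

Thus $\bA:\bD^q\to\bH^q$ is bounded and is given by the same formula for all $q$. We need two identities. First, $\cP\bP=\cP$ gives $\cP\bA v=\nu\cP\Delta v$, that is,
\begin{equation}\label{eq:key}
A_0(v-Kv)=\cP(\bA v-\nu\Delta Kv)\qquad(v\in\bD^q).
\end{equation}
Second, let $v\in\bD^q$ and $\varphi\in\bH^{q'}\cap W^{1,q'}_0(\Omega)^3$. When we integrate $\Delta v=2\dv\varepsilon(v)$ by parts against $\varphi$ in $F$, the boundary term cancels the contribution of the body to $\langle\cA v,\varphi\rangle$. So
\begin{equation}\label{eq:green}
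\langle\bA v,\varphi\rangle=-\langle\cA v,\varphi\rangle=-2\nu\int_\Omega\varepsilon(v):\varepsilon(\varphi)=-\nu\int_\Omega\nabla v:\nabla\varphi .
\end{equation}
The last equality holds because both fields are divergence free and vanish on $\partial\Omega$. In particular, $\langle\bA v,\varphi\rangle=\langle v,\bA\varphi\rangle$ if $\varphi\in\bD^{q'}$.

\begin{lemma}\label{lem:A}
The operator $\bA$ is closed and densely defined in $\bH^q$, and its graph norm is equivalent to the norm of $\bD^q$. In $(\bH^2,\langle\cdot,\cdot\rangle)$ it is self-adjoint, and $\bA\leqslant-c$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, \eqref{eq:K} and Proposition \ref{prop:stokes}(a),(b), we have $\|v\|_{\bD^q}\leqslant C(\|\bA v\|_{L^q}+\|v\|_{L^q})$. Together with the density noted after \eqref{eq:split}, this proves the first sentence.

By \eqref{eq:green} and Poincar\'e's inequality, $\bA$ is symmetric in $\bH^2$ and $\bA\leqslant-c$. It remains to show that $\bA$ is onto. Let $f\in\bH^2$ and $V=\bH^2\cap W^{1,2}_0(\Omega)^3$. The Riesz theorem gives $v\in V$ with $-\nu\int_\Omega\nabla v:\nabla\varphi=\langle f,\varphi\rangle$ for all $\varphi\in V$. Both $w=v-Kv$ and $w=A_0^{-1}\cP(f-\nu\Delta Kv)$ satisfy
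\[
-\nu\int_F\nabla w:\nabla\varphi=\int_F(f-\nu\Delta Kv)\cdot\varphi\qquad\text{for all $\varphi\in V$ vanishing in $S$.}
\]
Taking their difference as $\varphi$ shows that they are equal. Hence $v\in\bD^2$, and $\bA v=f$ by \eqref{eq:green} and the density of $V$ in $\bH^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Fix $T<\infty$. No constant below depends on $T$. Write $\|\cdot\|_{p,q}$ for the norm of $L^p(0,T;L^q(\Omega)^3)$, and put
\[
\bE_{p,q}=W^{1,p}(0,T;\bH^q)\cap L^p(0,T;\bD^q).
\]
Given $f\in L^p(0,T;\bH^q)$, we must show that
\begin{equation}\label{eq:CP}
v'=\bA v+f,\qquad v(0)=0
\end{equation}
has exactly one solution in $\bE_{p,q}$, and that $\|v\|_{\bE_{p,q}}\leqslant C\|f\|_{p,q}$.

\medskip\noindent\emph{Step 1: $q\geqslant2$.}
Since $\Omega$ is bounded, $f\in L^p(0,T;\bH^2)$ and $\bE_{p,q}\subset\bE_{p,2}$. By Lemma \ref{lem:A} and Proposition \ref{prop:abs}(a), problem \eqref{eq:CP} has exactly one solution $v\in\bE_{p,2}$. By \eqref{eq:K},
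\begin{equation}\label{eq:Kv}
\|Kv\|_{W^{1,p}(0,T;C^2(\overline\Omega))}\leqslant C\big(\|v\|_{p,2}+\|v'\|_{p,2}\big)\leqslant C\|f\|_{p,2}\leqslant C\|f\|_{p,q}.
\end{equation}
Let $w=v-Kv\in W^{1,p}(0,T;L^2_\sigma)\cap L^p(0,T;D^2_0)$. Then $w'=\cP w'=\cP(\bA v+f-Kv')$, so \eqref{eq:key} gives
\[
w'=A_0w+h,\qquad w(0)=0,\qquad\text{where }h=\cP(f-Kv'+\nu\Delta Kv).
\]
By \eqref{eq:Kv}, $\|h\|_{p,q}\leqslant C\|f\|_{p,q}$. Proposition \ref{prop:stokes}(c) provides a solution of this Stokes problem in $W^{1,p}(0,T;L^q_\sigma)\cap L^p(0,T;D^q_0)$, of norm at most $C\|f\|_{p,q}$. It equals $w$, by uniqueness for the exponent $2$. Hence $v=w+Kv$ lies in $\bE_{p,q}$ and satisfies the required bound.

\medskip\noindent\emph{Step 2: $q<2$.}
Let $g\in L^{p'}(0,T;\bL^{q'})$. Step 1, with exponents $(p',q')$ and with time reversed, gives $z\in\bE_{p',q'}$ such that
\[
-z'=\bA z+\bP g,\qquad z(T)=0,\qquad\|z\|_{p',q'}+\|z'\|_{p',q'}\leqslant C\|g\|_{p',q'} .
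\]
If $v\in\bE_{p,q}$ solves \eqref{eq:CP}, the symmetry of $\bA$ and $\bP$ gives $\langle v,z\rangle'=\langle f,z\rangle-\langle v,g\rangle$. Thus
\begin{equation}\label{eq:dual}
\int_0^T\langle v,g\rangle\dt=\int_0^T\langle f,z\rangle\dt .
\end{equation}
As $g$ is arbitrary, this proves uniqueness.

Now let $f\in C^\infty_c((0,T);\bH^2)$. Step 1 solves \eqref{eq:CP} with source $f'$ in $\bE_{p,2}\subset\bE_{p,q}$. The primitive $v$ of that solution, with $v(0)=0$, solves \eqref{eq:CP} with source $f$. So \eqref{eq:dual} applies both to $(v,f)$ and to $(v',f')$, and for the second pair it reads
\begin{equation}\label{eq:dual2}
\int_0^T\langle v',g\rangle\dt=\int_0^T\langle f',z\rangle\dt=-\int_0^T\langle f,z'\rangle\dt .
\end{equation}
Taking the supremum over $\|g\|_{p',q'}\leqslant1$ in \eqref{eq:dual} and \eqref{eq:dual2}, we get $\|v\|_{p,q}+\|v'\|_{p,q}\leqslant C\|f\|_{p,q}$. Since $\bA v=v'-f$, Lemma \ref{lem:A} yields $\|v\|_{\bE_{p,q}}\leqslant C\|f\|_{p,q}$. Such $f$ are dense in $L^p(0,T;\bH^q)$, so existence and the bound extend to every $f$.

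\medskip
The assertion on the semigroup now follows from Proposition \ref{prop:abs}(b). \qed

\section{Exponential stability: the optimal rate}\label{sec:stab}

Exponential stability is part of Theorem \ref{th:main}. Here we check that the rate is the same for all $q$.

\begin{theorem}\label{th:stab}
For $1<q<\infty$, the growth bound of $(e^{t\bA})_{t\geqslant0}$ on $\bH^q$ equals $-\eta_0$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}, $\bA:\bD^r\to\bH^r$ is bijective for every $r\in(1,\infty)$. The spaces are nested, so the inverses agree with one another. They are compact in $\bH^r$, so the spectrum consists of eigenvalues. Let $v\in\bD^q$ and $\bA v=\lambda v$. Since $W^{2,q}(F)\subset L^2(F)$, we have $v=\lambda\bA^{-1}v\in\bD^2$. Since $W^{2,2}(F)\subset L^\infty(F)$, the same identity gives $v\in\bD^r$ for all $r$. The spectrum is therefore independent of $q$, and its largest element is $-\eta_0$. For an analytic semigroup, the growth bound is the spectral bound.
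\end{proof}

\section{Maximal $L^p$-$L^q$ regularity of the linear system with initial data}\label{sec:lin}

From now on the time interval is $(0,\infty)$, and $\frac1p+\frac1{2q}\neq1$. We write $\bE_\eta$ and $L^p_\eta(\cY)$ for the spaces of functions whose product with $e^{\eta t}$ lies in $\bE_{p,q}$ and in $L^p(0,\infty;\cY)$, with the corresponding norms. Let $\bB$ be the Banach space of compatible triples. We identify a triple with the field $v_0\in\bH^q$ equal to $u_0$ in $F$ and to $\ell_0+\omega_0\times y$ in $S$. In view of \eqref{eq:L2}, the following result solves \eqref{eq:L}.

\begin{theorem}\label{th:lin}
For $0\leqslant\eta<\eta_0$, the map $(v,\pi)\mapsto(v'+\cA v+G\pi,\,v(0))$ is an isomorphism from $\bE_\eta\times L^p_\eta(W^{1,q}_m(F))$ onto $L^p_\eta(\bL^q)\times\bB$.
\end{theorem}

\begin{proof}
By \eqref{eq:split} and Proposition \ref{prop:emb}(a),(b), the map $v\mapsto v(0)$ is bounded from $\bE_\eta$ onto $\bB$. By the open mapping theorem, it therefore suffices to solve \eqref{eq:L2} uniquely for $f\in L^p_\eta(\bL^q)$ and $v(0)=0$. By Lemma \ref{lem:P}, this equation is equivalent to
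\[
v'=\bA v+\bP f,\qquad G\pi=(I-\bP)(f-\cA v).
\]
Theorem \ref{th:main} gives a unique solution $v\in\bE_{p,q}$ of the first equation. Duhamel's formula, Theorem \ref{th:stab} and Young's inequality show that $v\in L^p_\eta(\bH^q)$. Now $z=e^{\eta t}v$ solves $z'=\bA z+e^{\eta t}(\bP f+\eta v)$, whose source lies in $L^p(0,\infty;\bH^q)$. Hence $v\in\bE_\eta$, again by Theorem \ref{th:main}. The second equation determines $\pi\in L^p_\eta(W^{1,q}_m(F))$, because $G$ is an isomorphism from $W^{1,q}_m(F)$ onto $\ker\bP$.
\end{proof}

\section{Global in time existence and uniqueness}\label{sec:NL}

We now prove Theorem \ref{th:global}, and assume its hypotheses on $p$, $q$ and $\eta$. We use a volume preserving change of variables which keeps the velocity divergence free, as in \cite{IW,Tak,GGH}. Following an idea found for instance in \cite{BT}, we let it depend only on the current position of the body. The inverse function theorem then applies directly.

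\subsection{Change of variables}

For $\zeta\in\R^6$, let $X_\zeta$ be the time-one map of the flow of $E\zeta$. It is a volume preserving diffeomorphism of $\overline\Omega$, equal to the identity near $\partial\Omega$. It is smooth in $(\zeta,y)$, and $X_0=\mathrm{id}$.

For small $\zeta$, trajectories starting near $\overline S$ stay, up to time one, in the region where $E\zeta$ is rigid. So $X_\zeta(y)=a_\zeta+Q_\zeta y$ near $\overline S$, where $\zeta\mapsto(a_\zeta,Q_\zeta)$ is the exponential map of the group of rigid motions. Fix $r_0>0$ so small that, on a neighbourhood of $\{|\zeta|\leqslant r_0\}$, this formula holds, the exponential map is a chart, and $|X_\zeta-\mathrm{id}|\leqslant\alpha/2$.

A motion $(a,Q)$ which stays in this chart is described by a curve $\zeta(t)$ with $\zeta(0)=0$. Its velocity in the frame of the body, $(Q^\top a',Q^\top\omega)$, is an invertible linear function of $\zeta'$, and equals $\zeta'$ when $\zeta=0$. Thus
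\[
\zeta'=\Gamma(\zeta)\,(Q^\top a',Q^\top\omega),
\]
where $\Gamma$ is a smooth function with values in the invertible $6\times6$ matrices, and $\Gamma(0)=I$.

Put $X(t,y)=X_{\zeta(t)}(y)$ and $H=\nabla_yX$. Extend $u$ to $\Omega_S(t)$ by $a'+\omega\times(x-a)$, and define $v$ and $\varpi$ by
\begin{equation}\label{eq:cv}
u\circ X=Hv,\qquad\pi\circ X=\varpi .
\end{equation}
Since $\det H=1$, the pressure $\varpi$ has mean zero, and Piola's identity gives $\dv v=(\dv u)\circ X$. In $S$ the field $v$ is rigid, with $\xi_v=(Q^\top a',Q^\top\omega)$. The divergence, boundary and kinematic conditions in \eqref{eq:NL} therefore amount to $v(t)\in\bD^q$ and $\zeta'=\Gamma(\zeta)\xi_v$. Set
\[
\widetilde\nabla=H^{-\top}\nabla,\qquad\widetilde\Delta=\widetilde\nabla\cdot\widetilde\nabla,\qquad b=(\partial_\zeta X_\zeta)\,\Gamma(\zeta)\xi_v,
\]
so that $\partial_tX=b$ and $\partial_tH=\nabla b$. By the chain rule, the momentum equation of the fluid becomes
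\[
H\partial_tv+(\nabla b)v+\big((Hv-b)\cdot\widetilde\nabla\big)(Hv)-\nu\widetilde\Delta(Hv)+\widetilde\nabla\varpi=0 .
\]
Near $\partial S$ the map $X$ is rigid, so $\sigma(u,\pi)\circ X=Q\sigma(v,\varpi)Q^\top$ there. Also $a''=Q(\ell_v'+\omega_v\times\ell_v)$ and $\omega'=Q\omega_v'$. Hence, for motions in the chart, \eqref{eq:NL} is equivalent to
\begin{equation}\label{eq:T}
v'+\cA v+G\varpi=N,\qquad\zeta'=\Gamma(\zeta)\xi_v,\qquad v(0)=v_0,\qquad\zeta(0)=0.
\end{equation}
Here $N=N(v,\varpi,\zeta)$ is rigid in $S$ and is given by
\begin{equation}\label{eq:N}
\begin{aligned}
N|_F&=\nu\big[H^{-1}\widetilde\Delta(Hv)-\Delta v\big]+\big[\nabla\varpi-H^{-1}\widetilde\nabla\varpi\big]\\
&\qquad-H^{-1}\big[(\nabla b)v+\big((Hv-b)\cdot\widetilde\nabla\big)(Hv)\big],\\
\ell_N&=\ell_v\times\omega_v,\qquad\omega_N=J_0^{-1}\big((J_0\omega_v)\times\omega_v\big).
\end{aligned}
\end{equation}

\subsection{Estimate of the nonlinear terms}

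Let $\mathcal Z$ be the space of $\zeta$ with $\zeta(0)=0$ and $\zeta'\in L^p_\eta(\R^6)$, normed by $\|\zeta'\|_{L^p_\eta}$. Since $\eta>0$, H\"older's inequality gives $\mathcal Z\hookrightarrow L^\infty(0,\infty;\R^6)$. We put
\[
\cX=\bE_\eta\times L^p_\eta(W^{1,q}_m(F))\times\mathcal Z,\qquad
\mathcal U=\{(v,\varpi,\zeta)\in\cX\mid\|\zeta\|_{L^\infty}<r_0\}.
\]

\begin{proposition}\label{prop:N}
The map $(v,\varpi,\zeta)\mapsto\big(N,(\Gamma(\zeta)-I)\xi_v\big)$ is of class $C^1$ from $\mathcal U$ to $L^p_\eta(\bL^q)\times L^p_\eta(\R^6)$. It vanishes at $0$, and so does its derivative.
\end{proposition}

\begin{proof}
We regard functions of $t$ alone as functions on $(0,\infty)\times F$. Recall that $H=I$ and $\Gamma=I$ when $\zeta=0$. By \eqref{eq:N}, each component of the map is a finite sum of terms of two kinds, with $c$ smooth on $\{|\zeta|\leqslant r_0\}\times\overline F$:
\begin{itemize}
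\item[(i)] $c(\zeta,y)\,w$, where $c(0,\cdot)=0$ and $w$ is a component of $v$, $\nabla v$, $\nabla^2v$, $\nabla\varpi$ or $\xi_v$;
\item[(ii)] $c(\zeta,y)\,w_1w_2$, where $w_1$ is a component of $v$ or $\xi_v$, and $w_2$ is a component of $v$, $\nabla v$ or $\xi_v$.
\end{itemize}
By Taylor's formula, $c(\zeta(\cdot),\cdot)\in L^\infty((0,\infty)\times F)$ is a $C^1$ function on $\mathcal U$. The factor $w$ is a bounded linear map from $\cX$ to $L^p_\eta(L^q(F))$. The product $w_1w_2$ comes from a bounded bilinear map into the same space. Indeed,
\[
\|e^{\eta t}w_1w_2\|_{L^p(L^q)}\leqslant\|e^{\eta t}w_1\|_{L^{3p}(L^{3q})}\,\|e^{\eta t}w_2\|_{L^{3p/2}(L^{3q/2})},
\]
and both factors are controlled by Proposition \ref{prop:emb}(c) and the embeddings $W^{1,p}(0,\infty)\hookrightarrow L^s(0,\infty)$, $p\leqslant s\leqslant\infty$. Every term is therefore $C^1$, and is $O(\|(v,\varpi,\zeta)\|_\cX^2)$ near $0$.
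\end{proof}

\subsection{Proof of Theorem \ref{th:global}}

Define $\Phi:\mathcal U\to L^p_\eta(\bL^q)\times L^p_\eta(\R^6)\times\bB$ by
\[
\Phi(v,\varpi,\zeta)=\big(v'+\cA v+G\varpi-N,\ \zeta'-\Gamma(\zeta)\xi_v,\ v(0)\big).
\]
By Proposition \ref{prop:N}, $\Phi$ is $C^1$, $\Phi(0)=0$, and
\[
\Phi'(0)(v,\varpi,\zeta)=\big(v'+\cA v+G\varpi,\ \zeta'-\xi_v,\ v(0)\big).
\]
This is an isomorphism: Theorem \ref{th:lin} determines $(v,\varpi)$, and an integration determines $\zeta$. By the inverse function theorem, $\Phi$ maps a neighbourhood $\mathcal U_0$ of $0$ bijectively onto a neighbourhood of $0$, with Lipschitz inverse. So, for small $\delta$, problem \eqref{eq:T} has exactly one solution in $\mathcal U_0$, namely $\Phi^{-1}(0,0,v_0)$, and its norm is at most $C\delta$.

We return to the original variables by \eqref{eq:cv}. We have $|\zeta|<r_0$ and $|\zeta|+e^{\eta t}|\xi_v|\leqslant C\delta$. Hence $H$, $H^{-1}$, $b$ and their space derivatives are bounded uniformly in time, and the chain rule gives $\|(u,\pi,a,\omega)\|_\eta\leqslant C\delta$. The bounds on $a$ and on the distance to $\partial\Omega$ follow from those on $\zeta$ and the choice of $r_0$. The map $v(t)\mapsto u(t)$ is bounded uniformly in $t$ on $L^q$ and on $W^{2,q}$, and hence on $B^{2-2/p}_{q,p}$. So \eqref{eq:decay} follows from Proposition \ref{prop:emb}(a). This fixes the constant $C$ of the theorem.

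Finally, consider any strong solution with the same data and $\|(u,\pi,a,\omega)\|_\eta\leqslant C\delta$. Then
\[
|a(t)|+|Q(t)-I|\leqslant\int_0^\infty(|a'|+|\omega|)\dt\leqslant C_1\delta,\qquad|a'(t)|+|\omega(t)|\leqslant C_1\delta .
\]
For small $\delta_0$, the motion therefore stays in the chart. By the chain rule, \eqref{eq:cv} defines a solution of \eqref{eq:T} of norm at most $C_2\delta$ in $\cX$. After decreasing $\delta_0$, it lies in $\mathcal U_0$, so it is the solution found above. \qed

\end{document}
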